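\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\rk}{rk}

\title{Exact edge counts for graph trusses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a $k$-truss if each of its edges lies in at least $k$ triangles. Burkhardt, Faber \& Harris found the minimum number of edges in a connected $n$-vertex $k$-truss up to an additive $O(k^2)$, and the exact value was known only for $k\le2$ and for $n\equiv1\pmod{k+1}$. We determine it for every $k$ and every $n>k(k+1)/4$, and for all $n$ when $k\le9$. This proves a conjecture of Eroh et al. Our formula is a lower bound for all $n$, with error $O(k^3/n)$. An exact evaluation for all $n$ would decide whether there is a Moore graph of degree $57$.

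We also consider critical $k$-trusses, for which the least number of edges per vertex was known to be $k/2+c$ with $1\le c\le 5/2$. We narrow this to $2-O(1/k)\le c\le19/9$.
\end{abstract}

\section{Introduction}
Trusses were proposed by Cohen \cite{cohen} as a way to locate tightly knit groups in a network. We use the convention of \cite{bfh}: a \emph{$k$-truss} is a non-empty graph without isolated vertices in which each edge lies in at least $k$ triangles. It is \emph{critical} if no proper subgraph is a $k$-truss. A basic question is how sparse such graphs can be. Let $M_{n,k}$ and $M^*_{n,k}$ be the minimum number of edges in a connected $k$-truss and in a critical $k$-truss on $n$ vertices, respectively.

Burkhardt, Faber \& Harris \cite{bfh} showed that
$$
(k/2+1)(n-1)\le M_{n,k}\le(k/2+1)n+O(k^2),
$$
where the lower bound is attained if $n\equiv1\pmod{k+1}$. For $k\ge2$ and $n\ge k+4$ they also showed that
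$$
(k/2+1)n\le M^*_{n,k}\le(k/2+5/2-1/k)n+O(k^2).
$$

The value $M_{n,1}$ was the subject of a question of Erd\H{o}s, answered by Catlin et al.\ \cite{catlin}. Eroh et al.\ \cite{eroh}, who call a $k$-truss \emph{$(k+2)$-dense}, found $M_{n,1}$ and $M_{n,2}$. They conjectured that a certain union of $(k+2)$-cliques is optimal for all $k\le5$, and noted that it need not be optimal for larger $k$. Chakraborti, Madani, Maheshwari \& Miraftab \cite{cmmm} proved that this union is optimal among graphs in which every edge lies in a $(k+2)$-clique. They also solved the case $k=2$, observed that the complement of a perfect matching does better for even $k\ge6$, and left the determination of $M_{n,k}$ for $k\ge3$ as an open problem.

\subsection{Our contributions and overview}
Our main result, proved in Section~\ref{sec:min}, is a formula for $M_{n,k}$.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $n\ge k+2$, and write $n-1=q(k+1)+r$ with $0\le r\le k$. Define
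$$
g(r)=\min\Bigl\{\,r(k+1-r),\ \ 2\lfloor r/2\rfloor\bigl(\lceil k/2\rceil+1\bigr)+k\,(r\bmod 2)\Bigr\}.
$$
Then
\begin{equation}\label{eq:main}
M_{n,k}\ \ge\ \frac{(k+2)(n-1)+g(r)}{2}.
\end{equation}
Equality holds if $n>k(k+1)/4$, and it holds for all $n$ if $k\le9$. In every case the two sides differ by $O(k^3/n)$.
\end{theorem}

The first term in $g(r)$ corresponds to the union of cliques. For $k\le5$ it is always a minimizer, so the conjecture of \cite{eroh} is true.

We do not determine $M_{n,k}$ for every pair $(n,k)$, and Section~\ref{sec:limits} explains why. For even $k$, the threshold $k(k+1)/4$ is best possible up to $O(k)$. Below it, evaluating $M_{k+115,k}$ for even one $k\ge3192$ would settle the existence of a Moore graph of degree $57$, a problem left open by Hoffman \& Singleton \cite{hs} (see \cite{ishida} for recent work).

Section~\ref{sec:critical} improves both bounds for critical trusses.

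\begin{theorem}\label{thm:critical}
For $k\ge3$ and $n\ge k+4$ we have
$$
(k/2+2)n-O(n/k+k)\ \le\ M^*_{n,k}\ \le\ (k/2+19/9)n+O(k^2).
$$
\end{theorem}

For large $k$, this reduces the gap in the coefficient of $n$ from $3/2$ to $1/9$. The exact coefficient remains open.

\subsection{The proofs in the context of earlier work}
The lower bound for $M_{n,k}$ in \cite{bfh} charges triangles to the edges of a spanning tree. To see the residue $r$, we instead group the low-degree vertices into clusters of about $k$ vertices each. If there are $p$ clusters, we prove one bound for $n-1\le p(k+1)$ and another for $n-1>p(k+1)$. These account for the two terms in $g(r)$.

Several ingredients have precedents. The clusters are formed by greedy pivoting, in the spirit of \cite{acn}. Lemma~\ref{lem:mono} uses the random-order method familiar from the Caro--Wei bound \cite{as}, and can also be derived from Foster's theorem on effective resistances \cite{foster}. Lemma~\ref{lem:grow} adds one neighborhood at a time, much as \cite{cmmm} adds one clique at a time. The filled cycles of Section~\ref{sec:critical} come from \cite{bfh}.

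\subsection{Notation}
Throughout, $k\ge3$ and $G=(V,E)$ is a connected $k$-truss with $n$ vertices and $m$ edges. The integers $q,r$ are as in Theorem~\ref{thm:main}. We put $\kappa=k+1$ and $\lambda=k+2$, and we let $\lambda'$ be $\lambda$ rounded up to an even number. Thus $g=\min(f,h)$, where
$$
f(r)=r(\kappa-r),\qquad h(r)=\lfloor r/2\rfloor\lambda'+k\,(r\bmod2).
$$
We extend $g$ to all integers with period $\kappa$. Implied constants are absolute.

We write $N^+(v)=N(v)\cup\{v\}$ and $d_S(v)=|N(v)\cap S|$, and $e(A,B)$ is the number of edges between disjoint sets $A,B$. We define $x(v)=d(v)-\kappa$, so that $|N^+(v)|=\lambda+x(v)$.

For a graph $H$, let $\rk H$ be its number of vertices minus its number of components. Its \emph{excess} is
$$
X(H)=2|E(H)|-\lambda\rk H.
$$
For $S\subseteq V$ we abbreviate $X(G[S])$ to $X(S)$. In this notation, (\ref{eq:main}) says that $X(G)\ge g(r)$.

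\section{Minimum edge counts for connected trusses}\label{sec:min}
We start with two observations that are used throughout.

\begin{observation}\label{obs:basic}
For every edge $uv$ we have $|N^+(u)\cap N^+(v)|\ge\lambda$, and hence $|N^+(u)\setminus N^+(v)|\le x(u)$. Moreover, $X(N^+(v))\ge0$ for every $v$, and $X(G)=\sum_v x(v)-n+\lambda$.
\end{observation}
\begin{proof}
The first claim restates the truss condition. It shows that each neighbor of $v$ has degree at least $\kappa$ in $G[N^+(v)]$. So this graph has degree sum at least $(\kappa+1)d(v)=\lambda d(v)$, and its rank is $d(v)$. The last claim follows from $2m=\kappa n+\sum_vx(v)$.
\end{proof}

\begin{observation}\label{obs:g}
The function $g$ is subadditive, and $X(G)\equiv g(r)\pmod2$. Also $h(r)\ge r\lambda/2$, so that $h(r)<f(r)$ implies $r<k/2$.
\end{observation}
\begin{proof}
The periodic extension of $f$ is subadditive, since $f(a)+f(b)-f(a+b)=2ab$ for $a+b\le\kappa$ and $f(\kappa-a)=f(a)$. It therefore suffices to show that $g(r)$ is the minimum of $f(a)+j\lambda'$ over $0\le a<\kappa$ and $j\ge0$ with $a+2j\equiv r\pmod\kappa$. Both $f(r)$ and $h(r)$ have this form. If $a+2j=r$, then the expression is concave in $j$, so it is at least $\min(f(r),h(r))$. Otherwise $2j>r$, and $j\lambda'\ge h(r)$.

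Each of $X(G),f(r),h(r)$ has the parity of $kr$. The last claim holds because $k\ge\lambda/2$.
\end{proof}

\subsection{The upper bound}
Identifying a vertex of one connected $k$-truss with a vertex of another gives a connected $k$-truss, and both rank and excess add. So it suffices to find $q$ connected $k$-trusses of orders $\lambda+r_1,\dots,\lambda+r_q$ with $\sum r_i=r$ and small total excess. Where $r_i=0$ we use a clique, which has excess zero.

A connected graph of order $\lambda+a$ with complement $H$ is a $k$-truss exactly when
\begin{equation}\label{eq:compl}
|N_H(u)\cup N_H(v)|\le a\quad\text{for all distinct $u,v$ that are non-adjacent in $H$},
\end{equation}
and its excess is $a(\kappa+a)-2|E(H)|$. We use three choices of $H$.
\begin{itemize}
\item Let $H$ be $K_{a,a}$ plus isolated vertices, where $a\le k$. The excess is $f(a)$.
\item For $a=2$, let $H$ be a maximum matching. The excess is $\lambda'$.
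\item For $a=3$, let $H$ be a $5$-cycle (for even $k$) or a $4$-cycle (for odd $k$), plus a perfect matching on the other vertices. The excess is $\lambda'+k$.
\end{itemize}
Hence excess $f(r)$ is always attainable, and excess $h(r)$ is attainable if $q\ge\lfloor r/2\rfloor$. By Observation~\ref{obs:g} we need the second option only for $r<k/2$. In that case $q\ge\lfloor r/2\rfloor$ holds when $n>k\kappa/4$ or $k\le8$. For $k=9$ the one further residue is $r=4$, where $f(4)=h(4)$.

Finally, suppose that $q<\lfloor r/2\rfloor$. Choose $r_i=O(r/q)$, with at most one of them odd. For the $i$th complement take a $\lfloor r_i/2\rfloor$-regular graph, with one vertex of degree one less if parity requires it. The total excess is $\lceil r/2\rceil k+O(r^2/q)\le h(r)+O(k^3/n)$. This proves all the upper bounds in Theorem~\ref{thm:main}.

\subsection{Inequalities for the excess}
We turn to the lower bound. The first lemma, applied to the empty subgraph, already gives the bound $X(G)\ge0$ of \cite{bfh}.

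\begin{lemma}\label{lem:mono}
Every subgraph $H$ of $G$ satisfies $X(H)\le X(G)$.
\end{lemma}
\begin{proof}
Order $V$ uniformly at random. Mark an edge $uv$ if the first vertex of $N^+(u)\cap N^+(v)$ is $u$ or $v$; this has probability at most $2/\lambda$. The ends of an unmarked edge have a common neighbor that precedes both. By induction on the position of the earlier end, the ends of every edge are joined by a marked path. So at least $\rk G-\rk H$ marked edges lie outside $H$. Taking expectations gives $2(m-|E(H)|)/\lambda\ge\rk G-\rk H$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $S\subseteq V$ be non-empty, with $G[S]$ connected.
\begin{enumerate}
\item[(a)] $X(G)\ge X(S)+\sum_{z\notin S}\max(d_S(z)-1,0)$.
\item[(b)] If some $v\notin S$ has $d_S(v)=s\ge1$, then $X(G)\ge X(S)+(s-1)(\lambda-s)$.
\item[(c)] If $G$ is $2$-connected and $2\le|S|<n$, then $X(G)>X(S)$.
\end{enumerate}
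\end{lemma}
\begin{proof}
Take $v\notin S$ with $d_S(v)=s\ge1$, and put $C=N^+(v)\setminus S$, so that $|C|=\lambda+x(v)-s$. Every vertex of $C$ has at least $\kappa$ neighbors in $N^+(v)$, and $v$ has $\kappa+x(v)$. Therefore
$$
X(S\cup C)-X(S)=\sum_{z\in C}\bigl(d_{S\cup C}(z)-\lambda\bigr)+e(C,S)\ge e(C,S)-(\lambda-s).
$$
Each of the $s$ neighbors of $v$ in $S$ has at least $\lambda-s$ neighbors in $C$. Fixing one of them, $u$, we get
$$
X(S\cup C)-X(S)\ge e(C,S\setminus\{u\}).
$$
Replace $S$ by $S\cup C$ and repeat until $S=V$. Summing the increments gives (a), and the first increment gives (b). For (c), the last increment is positive, since otherwise $u$ would be a cut vertex.
\end{proof}

Graphs with $q=1$ can be handled directly.

\begin{proposition}\label{prop:small}
Suppose that $n=\lambda+r\le2\kappa$, and define $b(t)=t(\kappa+2r-3t)$. If the complement of $G$ has maximum degree $t$, then $t\le r$ and $X(G)\ge b(t)$. Furthermore,
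$$
X(G)\ge\min\{f(r),\,b(\lceil r/2\rceil)\}\ge g(r)-1.
$$
\end{proposition}
\begin{proof}
Let $v$ have minimum degree, put $x=x(v)=r-t\ge0$, and let $T$ be the set of its $t$ non-neighbors. Each vertex of $T$ has at least $\lambda+x-t$ neighbors in $N(v)$, and each $u\in N(v)$ has $x(u)\ge d_T(u)$. Thus
$$
X(G)=\sum_ux(u)-r\ge t(\lambda+x-t)+(t+1)x-r=b(t).
$$
Let $j=\lceil r/2\rceil$. If $t\ge j$, we use that $b$ is concave and $b(r)=f(r)$. If $t<j$, then $x\ge j$ and $X(G)\ge j(\lambda+r)-r\ge b(j)$. Finally, since $\lambda'\le\lambda+1$, the difference $b(j)-h(r)$ is at least $j(j-2)$ for $r=2j$ and at least $(j-1)(j-3)$ for $r=2j-1$. Both are at least $-1$.
\end{proof}

\subsection{Clusters}
The main step is the following bound for larger graphs.

\begin{proposition}\label{prop:large}
Suppose that $G$ is $2$-connected, $n>2\kappa$ and $X(G)\le\kappa^2/4-2$. Then
$$
X(G)\ge\min\{f(r),\ k+(k-1)(r+1)/2\}.
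$$
\end{proposition}

We assume these hypotheses for the rest of the subsection. Call a vertex $u$ \emph{light} if $x(u)<\kappa/2$, and \emph{heavy} otherwise. Call $u$ and $v$ \emph{close} if $|N^+(u)\cap N^+(v)|\ge\kappa/2+1$.

We partition the light vertices into \emph{clusters} $B_1,\dots,B_p$. At step $i$, choose an unassigned light vertex $v_i$ of minimum degree, the \emph{pivot}, and let $B_i$ consist of all unassigned light vertices close to $v_i$. Put $N_i=N^+(v_i)$. Then $x(u)\ge x(v_i)$ for $u\in B_i$, and $|N_i\cap N_j|\le\lambda/2$ for $i\ne j$.

The first lemma shows that $n-1$ cannot fall far below $p\kappa$ without creating excess.

\begin{lemma}\label{lem:below}
There is an integer $\sigma$ with $0\le\sigma<\kappa/2$ such that $n-1\ge p\kappa-\sigma$ and $X(G)\ge f(\sigma)$.
\end{lemma}
\begin{proof}
Let $H_j=G[N_1]\cup\dots\cup G[N_j]$, and let $I_j$ be the bipartite incidence graph between the sets $N_1,\dots,N_j$ and their elements. The cycle rank of $I_j$ is
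$$
\sigma_j=\sum_{i\le j}(|N_i|-1)-\rk H_j.
$$
We show by induction that $\sigma_j<\kappa/2$ and $X(H_j)\ge f(\sigma_j)$. This is trivial for $j=0$, and by Lemma~\ref{lem:mono} the case $j=p$ proves the lemma.

Suppose that $N_j$ meets $c$ components of $H_{j-1}$, in $s_1,\dots,s_c$ vertices. Then $\Delta=\sigma_j-\sigma_{j-1}=\sum_i(s_i-1)$. Let $y$ be the number of edges of $G[N_j]$ that already lie in $H_{j-1}$. Since $X(N_j)\ge0$, we have
$$
X(H_j)\ge f(\sigma_{j-1})+\lambda\Delta-2y.
$$

\noindent\textbf{Case I: $\Delta\le\kappa/2$.} Here we use $2y\le\sum s_i(s_i-1)\le\Delta(\Delta+1)$. It gives $X(H_j)\ge f(\sigma_{j-1})+f(\Delta)\ge\kappa\sigma_j/2$. As $X(H_j)<\kappa^2/4$, we get $\sigma_j<\kappa/2$. Also $f(\sigma_{j-1})+f(\Delta)\ge f(\sigma_j)$.

\noindent\textbf{Case II: $\Delta>\kappa/2$.} Let $n_i=|N_i\cap N_j|$, and sum over those $i<j$ with $n_i>0$. The edges of $I_{j-1}$ at elements of $N_j$ form a graph with at least $c$ components and with cycle rank at most $\sigma_{j-1}$. Hence $\sum(n_i-1)\le\Delta+\sigma_{j-1}$, and so
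$$
2y\le\sum n_i(n_i-1)\le\tfrac\lambda2(\Delta+\sigma_{j-1}).
$$
Since $\sigma_{j-1}\le(\kappa-1)/2$, we have $f(\sigma_{j-1})\ge\lambda\sigma_{j-1}/2$. Thus $X(H_j)\ge\lambda\Delta/2>\kappa^2/4$, a contradiction.
\end{proof}

In the other direction, a large cluster forces large degrees.

\begin{lemma}\label{lem:cluster}
Every cluster $B$ satisfies $\sum_{u\in B}x(u)\ge\frac\kappa2(|B|-\lambda+\nu)$ for some $\nu\in\{2,3\}$. If $\nu=2$, then exactly two vertices outside $B$ have neighbors in $B$, and they form a vertex cut.
\end{lemma}
\begin{proof}
Let $v$ be the pivot, and put $x=x(v)$, $N=N^+(v)$, $C=B\cap N$ and $T=B\setminus N$. Let $s=|N\setminus C|$ and $t=|T|$. Let $Z$ be the set of vertices outside $B$ with a neighbor in $C$, and put $W=T\cup(Z\setminus N)$. Since $Z\supseteq N\setminus C$, we have $B\cup Z=N\cup W$. We take $\nu=\min(|Z|,3)$.

For $z\in W$ define $\mu(z)=\lambda-d_N(z)$, and let $\mu$ be the maximum of $0$ and these values. If $z\in W$ is adjacent to $u\in C$, then at least $\mu(z)$ vertices of $N^+(u)\cap N^+(z)$ lie outside $N$, and all of them lie in $W$. In that situation,
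\begin{equation}\label{eq:mu}
x(u)\ge\mu(z)\qquad\text{and}\qquad d_W(z)\ge\mu(z)-1.
\end{equation}
We proceed in four stages.

\smallskip\noindent(a) \emph{We have $\mu,|W|\le(\kappa-3)/2$ and $N\cup W\ne V$.} The vertices of $C$ are light and those of $T$ are close to $v$, so $\mu\le\kappa/2$. Lemma~\ref{lem:grow}(a,b) with $S=N$ gives $X(G)\ge|W|(\kappa-\mu)$ and $X(G)\ge f(\mu)$. Hence $y=\max(\mu,|W|)$ satisfies $y\le\kappa/2$ and $X(G)\ge f(y)=\kappa^2/4-(\kappa/2-y)^2$. This forces $\kappa/2-y\ge3/2$. As $v$ is light, $|N\cup W|\le2\kappa-1<n$.

\smallskip\noindent(b) \emph{The claims about $\nu$ hold.} Suppose that $|Z|\le2$. Then $s\le2$, so each $z\in T$ has at least $\lambda-\mu-2>\kappa/2$ neighbors in $C$. A neighbor of $z$ outside $B\cup Z$ would be adjacent to none of them, and then $z$ would be heavy by Observation~\ref{obs:basic}. So $Z$ separates $B$ from the non-empty set $V\setminus(B\cup Z)$. By $2$-connectivity, $|Z|=2$.

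\smallskip
Put $\Sigma=\sum_{u\in B}x(u)$ and $\theta=|B|-\lambda+\nu=x+t-s+\nu$. We must show that $\Sigma\ge\kappa\theta/2$. If $\theta\le2x$, this follows from $\Sigma\ge x|B|$ and $|B|\ge\kappa+\theta-2$. So assume that $\theta>2x$.

\smallskip\noindent(c) \emph{We have $\mu\le|W|\le\kappa/2-2$.} Our assumption gives $s\le t+2$. By (a), every $z\in W$ has at least $\varphi=\lambda-\mu-s\ge2$ neighbors in $C$. So (\ref{eq:mu}) applies to all of $W$. It gives $\mu\le|W|$ and
$$
X(N\cup W)\ge\sum_{z\in W}\bigl(2d_N(z)+d_W(z)-\lambda\bigr)\ge|W|(\kappa-\mu)\ge f(|W|).
$$
By Lemma~\ref{lem:grow}(c) we get $f(|W|)\le\kappa^2/4-3$, and so $|W|\le\kappa/2-2$.

\smallskip\noindent(d) \emph{We have $\Sigma\ge\kappa\theta/2$.} Put $\alpha=\max(s-\nu,0)$, $\beta=\max(\nu-s,0)$ and $w=t+\beta$. Then
$$
\theta=x+w-\alpha,\qquad x<w\le|W|,\qquad\varphi\ge\kappa-2-\mu-\alpha+\beta,
$$
where $w\le|W|$ holds because $|W|-t=|Z|-s$.

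If $\mu\ge w$, then by (\ref{eq:mu}) at least $\varphi$ vertices $u\in C$ have $x(u)\ge\mu$. Using $x(x+w-2)\ge0$ and $\mu\le\kappa/2-2$, we get
\begin{align*}
\Sigma&\ge x|B|+\varphi(\mu-x)\ge x(\kappa-2+x+w-\alpha)+(\kappa-2-\mu-\alpha)(\mu-x)\\
&\ge\kappa x+\tfrac\kappa2(w-x)-\alpha\mu\ge\kappa\theta/2.
\end{align*}

If $\mu<w$, we use $x(u)\ge d_W(u)$ for $u\in C\setminus\{v\}$, and $x(u)\ge x$ for $u\in T\cup\{v\}$. Since $w+1\le\kappa/2$, we get
\begin{align*}
\Sigma&\ge w\varphi+(t+1)x\ge w(\kappa-1-w-\alpha+\beta)+(w-\beta+1)x\\
&\ge\kappa w-(w+1)(w-x)-\alpha w\ge\kappa\theta/2.\qedhere
\end{align*}
\end{proof}

The clusters with $\nu=2$ are compensated by the two vertices that cut them off.

\begin{lemma}\label{lem:above}
We have $X(G)\ge k+(k-1)(n-p\kappa)/2$.
\end{lemma}
\begin{proof}
Let $\{u,u'\}$ be a vertex cut and let $A$ be a component of $G-\{u,u'\}$. Since $u$ has a neighbor in $A$, Observation~\ref{obs:basic} shows that it has at least $\kappa$ neighbors in $A\cup\{u'\}$. There are at least two components, so $x(u)\ge\kappa-1$. In particular, $u$ and $u'$ are heavy and belong to no cluster.

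For a heavy vertex $u$, let $\ell(u)$ be the number of clusters with $\nu=2$ whose cut contains $u$. We claim that
\begin{equation}\label{eq:pay}
x(u)\ge\kappa/2+\ell(u)\kappa/4,
\end{equation}
except that two vertices may each fall short by $1$.

For $\ell(u)=0$ this is the definition of heavy. For $\ell(u)=1$ it follows from $\kappa-1\ge3\kappa/4$. For $\ell(u)\ge2$, the clusters are disjoint, so $d(u)\ge\ell(u)(\kappa-1)+1$ and $x(u)\ge(\ell(u)-1)(\kappa-1)$. This gives (\ref{eq:pay}) for $\ell(u)\ge3$. For $\ell(u)=2$ it can fail, by $1$, only if the two clusters $B,B'$ have the same cut $\{u,u'\}$ and $N(u)\subseteq B\cup B'\cup\{u'\}$. Since $u'$ is not a cut vertex, we then have $V=B\cup B'\cup\{u,u'\}$. The claim follows.

Now sum Lemma~\ref{lem:cluster} over the clusters and (\ref{eq:pay}) over the heavy vertices. Each cluster with $\nu=2$ is counted in $\ell(u)$ for two vertices $u$, so
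$$
\sum_ux(u)\ge\tfrac\kappa2\bigl(n-p(\lambda-3)\bigr)-2.
$$
Substituting this into $X(G)=\sum_ux(u)-n+\lambda$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\rho=n-1-p\kappa$, so that $\rho\equiv r\pmod\kappa$. If $\rho\le0$, then Lemma~\ref{lem:below} gives $-\rho\le\sigma<\kappa/2$ and $X(G)\ge f(\sigma)\ge f(-\rho)=f(r)$. If $\rho>0$, then $\rho\ge r$ and we apply Lemma~\ref{lem:above}.
\end{proof}

\subsection{Completing the proof}
Each block (maximal $2$-connected subgraph) of $G$ is a $k$-truss, and rank and excess are additive over blocks. Since $g$ is subadditive, it suffices to prove $X(G)\ge g(r)$ when $G$ is $2$-connected.

Suppose that this fails. By parity, $X(G)\le g(r)-2\le\kappa^2/4-2$. Proposition~\ref{prop:small} rules out $n\le2\kappa$. So Proposition~\ref{prop:large} applies and gives $k+(k-1)(r+1)/2\le g(r)-2$, that is,
$$
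2g(r)\ge(k-1)r+3k+3.
$$
If $r\le k/2$, this contradicts $2h(r)\le(k+3)r+k-3$. If $r>k/2$, it contradicts $2f(r)\le(k+1)r$. Theorem~\ref{thm:main} is proved.

\section{Limits of the formula}\label{sec:limits}
We first show that the condition $q\ge\lfloor r/2\rfloor$ in our construction can be necessary. Taking $r$ as large as possible below, we see that for even $k\ge10$ the formula fails for some $n=k^2/4-O(k)$.

\begin{proposition}
Suppose that $k$ and $r$ are even, $r<k/2$ and $q<r/2$. Then (\ref{eq:main}) is strict.
\end{proposition}
\begin{proof}
Suppose that $X(G)=g(r)$. Here $g(r)=r\lambda/2\le\kappa^2/4-2$. For each block $G_i$, choose $a_i\equiv\rk G_i\pmod\kappa$ with $|a_i|\le k/2$. Then $X(G_i)\ge g(a_i)\ge|a_i|\lambda/2$. So $\sum|a_i|\le r$, while $\sum a_i\equiv r\pmod\kappa$. It follows that all $a_i\ge0$, that $\sum a_i=r$, and that $X(G_i)=a_i\lambda/2$.

Consider a block with $a_i>0$. Both $f(a_i)$ and $k+(k-1)(a_i+1)/2$ exceed $a_i\lambda/2$, so by Proposition~\ref{prop:large} the block has at most $2\kappa$ vertices. Let $j=\lceil a_i/2\rceil$. Proposition~\ref{prop:small} gives $X(G_i)\ge j(\lambda+j-1)$ for even $a_i$, and $X(G_i)\ge j(\lambda+j-3)$ for odd $a_i$. This forces $a_i=2$. So there are at least $r/2$ blocks, each of rank at least $\kappa$, contrary to $q<r/2$.
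\end{proof}

For small $n$, the exact value encodes a classical open problem. A \emph{Moore graph of degree $57$} is a $57$-regular graph of diameter two on $3250$ vertices.

\begin{proposition}
Let $k\ge3192$ and $n=k+115$. Then $M_{n,k}\ge\binom n2-28n-1625$, with equality if and only if a Moore graph of degree $57$ exists.
\end{proposition}
\begin{proof}
Here $r=113$. Let $H$ be the complement of $G$, with maximum degree $t$. The claimed bound says that $2|E(H)|\le56n+3250$, or equivalently that $X(G)\ge57(\kappa+55)=b(57)$. If $58\le t\le113$, then Proposition~\ref{prop:small} gives $X(G)\ge b(t)>b(57)$.

Suppose that $t\le57$. By (\ref{eq:compl}), any two vertices of degree $57$ are within distance two in $H$. So there are at most $1+57+57\cdot56=3250$ of them, which gives the bound. If there are exactly $3250$, then they make up the ball of radius two around each one of them, and so they induce a Moore graph.

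Conversely, the disjoint union of a Moore graph and a $56$-regular graph on $n-3250\ge57$ vertices satisfies (\ref{eq:compl}), and its complement attains the bound.
\end{proof}

\section{Minimum edge counts for critical trusses}\label{sec:critical}
As noted in \cite{bfh}, a vertex with $x(v)=0$ lies in a copy of $K_{k+2}$. So in a critical $k$-truss with $n\ge k+4$ we have $x(v)\ge1$ for all $v$. We show that for large $k$ the average of $x(v)$ is at least about $3$.

\begin{proposition}\label{prop:critlower}
If $G$ is critical, $n\ge2k$ and $k$ is sufficiently large, then $m\ge(k/2+2)n-O(n/k)$.
\end{proposition}
\begin{proof}
Give each vertex $u$ the charge $x(u)-3$. If $x(u)>3$, let $u$ divide its charge equally among its neighbors. We must show that the total charge is at least $-O(n/k)$. A vertex $v$ can end with negative charge only if $x(v)\le2$ and it receives less than $2$. Fix such a vertex, and put $N=N^+(v)$.

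Each neighbor $u$ sends $v$ at least $(\min(x(u),\kappa)-3)/(2\kappa)$, and so
\begin{equation}\label{eq:needy}
\sum_{u\in N}\min(x(u),\kappa)\le4\kappa+3|N|\le8\kappa.
\end{equation}
If $z\notin N$ has $s$ neighbors in $N$, then each of them has $x(u)\ge\lambda-s$. By (\ref{eq:needy}), either $s\le8$ or $s\ge\lambda-8$. Let $W$ be the set of vertices of the second kind. Since $x(u)\ge d_W(u)$ for $u\in N$, (\ref{eq:needy}) also gives $|W|\le8$. Put $D=N\cup W$. Then $|D|=\lambda+a$ with $1\le a\le10$. Each vertex of $D$ has at least $\lambda-8$ neighbors in $D$, and each other vertex has at most $16$.

Call $u\in D$ a \emph{port} if it has a neighbor outside $D$, and \emph{inner} otherwise; note that $v$ is inner. A port has at least $\lambda-16$ neighbors outside $D$, so it sends at least $1/2-O(1/k)$ to each neighbor. Thus $N$ contains at most four ports, and $D$ has $k-O(1)$ inner vertices. Any inner vertex $w$ determines $D$, as the set of vertices with at least $\lambda/2$ neighbors in $N^+(w)$. So only $O(n/k)$ different sets $D$ arise as $v$ varies. It suffices to show that, in each $D$, all but $O(1)$ inner vertices end with charge at least $-O(1/k)$.

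Let $H$ be the complement of $G[D]$; it has maximum degree $O(1)$. Since $G$ is critical and $D\ne V$, the graph $G[D]$ is not a $k$-truss. So it has an edge $uu'$ with $|N_H(u)\cup N_H(u')|>a$, and both $u$ and $u'$ must be ports. All but $O(1)$ inner vertices are adjacent to both, and these receive at least $1-O(1/k)$. We are therefore done unless the number of inner vertices $w$ with $x(w)=1$ exceeds a large constant.

In that case, every $y\in D$ is at distance at least three in $H$ from such a vertex $w$. All triangles on the edge $yw$ lie in $D$, and $w$ has degree $a-1$ in $H$. Hence $y$ has degree at most one in $H$. The edge $uu'$ now shows that $a=1$ and that $H$ has two disjoint edges. Their four ends have only $\kappa$ neighbors in $D$, so they are ports. All but $O(1)$ inner vertices are adjacent to all four, and these receive at least $2-O(1/k)$.
\end{proof}

For the upper bound, we start from a sparse \emph{skeleton} graph and attach \emph{pieces} of two kinds. The vertices of a piece that are not in the skeleton are called \emph{private}; they have no neighbors outside the piece.
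\begin{itemize}
\item A \emph{filled cycle} consists of an induced cycle of the skeleton of length at least four, together with a private $(k-1)$-clique joined to every vertex of the cycle.
\item A \emph{leaf} has $k+5$ vertices. Its complement is a path $p_1p_2\dots p_6$ plus a maximum matching on the other $k-1$ vertices. The edge $p_2p_5$ is an edge of the skeleton, and all other vertices are private.
\end{itemize}
The following properties are checked in Appendix~\ref{app:pieces}.

\begin{lemma}\label{lem:pieces}
Within a piece, each skeleton edge lies in exactly $k-1$ triangles, and each other edge lies in at least $k$. A subgraph that is a $k$-truss and contains a private vertex of a piece contains all vertices and all skeleton edges of that piece.
\end{lemma}

\begin{proposition}\label{prop:critupper}
For $n\ge4k+10$ we have $M^*_{n,k}\le(k/2+19/9)n+O(k^2)$.
\end{proposition}
\begin{proof}
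To \emph{link} two skeleton edges $aa'$ and $bb'$, add new skeleton vertices $c,d$, each adjacent to $a,a',b,b'$, and fill the cycles $acbd$ and $a'cb'd$.

Start with two disjoint edges, put a leaf on each, and link them. This graph has $4k+10$ vertices. In a \emph{growth step}, we remove the private vertices of a leaf, extend its skeleton edge to a $4$-cycle using two new vertices, and fill this cycle. We then link each of the three new edges of the cycle to its own new isolated edge, which carries a new leaf.

A growth step adds $9k+13$ vertices, seven filled $4$-cycles and, net, two leaves. The pieces are edge-disjoint. A filled $4$-cycle has $(k^2+5k+2)/2$ edges, and a leaf has at most $(k^2+8k+12)/2$. So the number of added edges is at most
$$
(9k^2+51k+38)/2<(k/2+19/9)(9k+13).
$$
Perform as many steps as possible without exceeding $n$ vertices. To reach exactly $n$, replace the vertex $c$ of the first link by a path of length $O(k)$, with one end adjacent to $a,a'$ and the other to $b,b'$. This path is shared by the two filled cycles of the link, and costs $O(k^2)$ edges. Call the resulting graph $G$.

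The only triangles of the skeleton are $aa'c$, $aa'd$, $bb'c$ and $bb'd$ for each link, where $c$ is read as the appropriate end of the path. An edge of the path lies in two pieces. Every other skeleton edge lies in one piece and in one or two skeleton triangles. By Lemma~\ref{lem:pieces}, $G$ is a $k$-truss.

Let $G'\subseteq G$ be a critical $k$-truss. It suffices to show that $G'$ contains every vertex. Call a piece \emph{active} if $G'$ contains one of its private vertices. Since $k\ge3$, a skeleton edge of $G'$ must lie in an active piece; in particular, some piece is active.

Now consider a link. If the piece containing $aa'$ is active, then $aa'\in G'$, and this edge needs one of the triangles $aa'c$, $aa'd$. So both filled cycles of the link are active. The same holds for $bb'$. If a filled cycle of the link is active, say $acbd$, then its edges $ad$ and $bd$ need the triangles $aa'd$ and $bb'd$. So the other filled cycle and the pieces containing $aa'$ and $bb'$ are active. The links connect all the pieces, so every piece is active, and Lemma~\ref{lem:pieces} shows that $G'$ is spanning.
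\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If $k$ is bounded or $n<2k$, the lower bound follows from $m\ge(k/2+1)n$. Otherwise we use Proposition~\ref{prop:critlower}. For the upper bound we use Proposition~\ref{prop:critupper} when $n\ge4k+10$. For $k+4\le n<4k+10$, a critical $k$-truss on $n$ vertices exists by \cite{bfh}, and it has $O(k^2)$ edges.
\end{proof}

\appendix
\section{Properties of the two pieces}\label{app:pieces}
Here we prove Lemma~\ref{lem:pieces}. Let $G'$ be a subgraph that is a $k$-truss and contains a private vertex of the piece. Call an edge \emph{tight} if it has a private end and lies in exactly $k$ triangles. If $G'$ contains a tight edge, then it contains all triangles on that edge.

\smallskip\noindent\textbf{Filled cycles.} The argument is that of \cite{bfh}. Within the piece, an edge of the cycle lies in $k-1$ triangles and an edge of the clique lies in at least $k+1$. The edges between the clique and the cycle are tight. Since $G'$ has minimum degree at least $k+1$, it contains one of these. Following their triangles through the clique and around the cycle, we obtain the whole piece.

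\smallskip\noindent\textbf{Leaves.} Let $H$ be the complement of the leaf. Put $I=\{p_2,p_3,p_4,p_5\}$, and let $U$ be the non-empty set of vertices covered by the matching. There is one further vertex if $k$ is even. An edge $yz$ lies in $k+3-|N_H(y)\cup N_H(z)|$ triangles of the leaf. This is $k-1$ for $p_2p_5$ and at least $k$ for all other edges. The edge $p_2p_4$ and all edges between $I$ and $U$ are tight.

Suppose that $G'$ has no edge between $I$ and $U$. Then a vertex of $U$ has at most $k-1$ possible neighbors, so $G'$ avoids $U$. Next, $p_3$ and $p_4$ have at most $k$ possible neighbors, so $G'$ avoids them too. The same then holds for the remaining private vertices, a contradiction.

So $G'$ contains an edge between $I$ and some $w\in U$. The edges $p_2p_4$, $p_2p_5$ and $p_3p_5$ connect $I$, and each forms a triangle with $w$. By tightness, $G'$ contains these three edges and all edges from $w$ to $I$. The triangles on $p_2p_4$ and $p_5w$ then cover all remaining vertices. \qed

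\end{document}
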